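\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\Rone}{\mathbf{R}^1\pi_\star}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vdim}{vdim}
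\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The logarithmic-local correspondence for bicyclic pairs]
{A short proof of the logarithmic-local correspondence for bicyclic pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of van Garrel, Nabijou and Schuler matches, in all genera, the
logarithmic Gromov--Witten invariants of a bicyclic pair $(S\,|\,D+E)$ with
those of the threefold $\OO_S(-D)$ relative to $E$. We give a short proof. It
uses the same degeneration, but requires neither a case analysis of tropical
curves nor a gluing formula for normal crossings targets. The contribution of
each tropical type is encoded in a single cycle on an Artin stack, and we
compare the dimension of the cycle with that of the stack. The argument applies
to every simple normal crossings boundary $D+E$ with $D\cdot E\le 2$.
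\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent Take a line $D$ and a conic $E$ crossing transversely in $\PP^2$.
When counting curves with given tangency to $E$, one can take account of $D$ in
two ways: by imposing maximal tangency along it, or by placing the curves in
the total space of $\OO(-D)$. The two counts determine each other.

This is an instance of the main theorem of van Garrel, Nabijou and Schuler
\cite{vGNS}. They call $(S\,|\,D+E)$ a \textbf{bicyclic pair} if $D$ and $E$
are smooth curves on a smooth projective surface $S$ which meet transversely in
exactly two points. The purpose of this paper is to prove their theorem by a
shorter route.

\subsection{The correspondence (Section~\ref{sec: bicyclic})}
Suppose that $D\cong\PP^1$ and $D^2\ge0$, and let $\beta$ be a curve class with
$d=D\cdot\beta>0$ and $E\cdot\beta\ge0$. Let $\mathbf c$ be tangency data along
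$E$, and let $\hat{\mathbf c}$ include one more marking, of tangency $d$ along
$D$. Write $\hat E\subseteq\OO_S(-D)$ for the preimage of $E$.

\begin{introthm}[Theorem~\ref{thm: main}; {\cite[Theorem~A]{vGNS}}]
\label{thm: A}
For all $D$-avoidant insertions $\gamma$ (Definition~\ref{def: avoidant}):
\[
\frac{(-1)^{d-1}}{2\sin(d\hbar/2)}
\sum_{g\ge0}\GW_{g,\hat{\mathbf c},\beta}(S\,|\,D+E)
\langle(-1)^g\lambda_g\gamma\rangle\,\hbar^{2g-1}
=\sum_{g\ge0}\GW_{g,\mathbf c,\beta}(\OO_S(-D)\,|\,\hat E)
\langle\gamma\rangle\,\hbar^{2g-2}.
\]
\end{introthm}

We degenerate $S$ to the union of $S$ and a ruled surface $P\to D$, and cut
each curve into a lower part in $S$ and an upper part in $P$. Integrating out
the upper part leaves a cycle $\xi$ on an Artin stack $\fN$ attached to the
lower part. The proof turns on the identity
\[
\dim\xi-\dim\fN=\#\{\text{markings on the upper part}\}
+\dim\{\text{tropical deformations of the lower part}\}.
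\]
A stack has no cycles above its own dimension, so for $\xi\ne0$ both terms on
the right must be zero. This confines the upper part to a fibre of $P$. It also
makes $\xi$ top-dimensional, so that it can be computed at the generic point of
$\fN$. There the fibre is disjoint from $E$, and the corners of the boundary
play no role.

\subsection{Other boundaries (Section~\ref{sec: snc})}
The argument uses very little about $E$, and so proves more.

\begin{introthm}[Theorem~\ref{thm: snc}]
Theorem~\ref{thm: A} remains true if $E$ is any divisor such that $D+E$ has
simple normal crossings and $D\cdot E\le2$.
\end{introthm}

\noindent For example, $D$ may be any nef boundary component of a Looijenga
pair with at least two boundary components.

\subsection{Context}

\subsubsection{Earlier correspondences}
Degeneration to the normal cone was applied to this problem by van Garrel,
Graber and Ruddat \cite{vGGR}, for a smooth divisor in genus zero. Their method
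was extended to higher genus in \cite{BFGW}, and to two-component nef Looijenga
pairs in genus zero in \cite[Section~5.1]{BBvG}. Our first reduction is a
version of \cite[Lemma~3.1]{vGGR}.

\subsubsection{The original proof}
The proof in \cite{vGNS} rests on the gluing formula for expanded targets
\cite{Ran}. It works out the balancing condition on each stratum, performs two
excess intersection calculations and two dimension counts, and narrows down the
tropical curves through seven combinatorial lemmas.

From that proof we retain the degeneration, the use of $D$-avoidance, the idea
that $(K_S+D+E)\cdot D=0$ should drive a dimension count, and the final appeal
to \cite{BP}. We make two changes.
\begin{enumerate}[label=(\roman*)]
\item We cut tropical curves just above the bottom of the tropical target,
whereas \cite{vGNS} begins by cutting just below the top. Everything in between
then belongs to a single upper part, whose shape we need not analyse.
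\item We count dimensions on $\fN$, before anything has been glued. This count
detects tropical deformations as well as markings, which is why it can replace
the combinatorial lemmas.
\end{enumerate}
In place of the gluing formula we use the cartesian square which describes the
cutting of a punctured map \cite{Punctured}. The hard part of a gluing problem
is to compute the image of the fundamental class under the bottom arrow of that
square. We do this only for two smooth curves joined at one node away from $E$,
a case going back to \cite{KLR}.

\subsubsection{Virtual pushforward}
The principle that the pushforward of a virtual class vanishes above the
virtual dimension, and is a multiple of the virtual class in that dimension, is
the virtual pushforward property of Gathmann and Manolache, see \cite{ManPush}.
Lemma~\ref{lem: xi} adapts this idea to the morphism forgetting the upper part
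of a curve.

\subsection{Conventions}
We work over $\mathbb C$. Chow groups have rational coefficients, and for Artin
stacks they are those of \cite{Kresch} and \cite[Appendix~A]{BS}. They satisfy
excision and vanish above the dimension of the stack. Pushforward is defined
for proper morphisms of Deligne--Mumford type \cite[Appendix~B]{BS} and
commutes with virtual pullback (see \cite[Theorem~4.1]{ManPull} for projective
morphisms and \cite[Proposition~2.19]{Bivariant} in general). These results
require affine stabilisers. We apply them only to stacks of curves with a
marking or a node, where this holds.

\section{Bicyclic pairs}\label{sec: bicyclic}

\noindent We state the correspondence in Section~\ref{sec: setup}, assemble the
general theory in Sections~\ref{sec: degeneration}--\ref{sec: types}, and give
the proof in Section~\ref{sec: analysis}.

\subsection{Setup and statement}\label{sec: setup}
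Let $(S\,|\,D+E)$ be a bicyclic pair and $\beta\in H_2(S;\mathbb Z)$ a curve
class, subject to:
\begin{itemize}
\item $D\cong\PP^1$ and $D^2\ge0$, so that $D$ is nef.
\item $d:=D\cdot\beta>0$ and $E\cdot\beta\ge0$.
\end{itemize}
The data $\mathbf c$ consists of markings $y_1,\dots,y_s$ with tangency orders
$\alpha_j\ge0$ along $E$, summing to $E\cdot\beta$. The data $\hat{\mathbf c}$
has a further marking of tangency $d$ along $D$ and $0$ along $E$. The marking
$y_j$ evaluates to $\mathrm{Ev}_j=E$ if $\alpha_j>0$, and to $\mathrm{Ev}_j=S$
otherwise.

\begin{definition}[\cite{vGNS}]\label{def: avoidant}
A product $\gamma=\prod_{j=1}^s\ev_j^\star(\gamma_j)\psi_j^{k_j}$ is
\textbf{$D$-avoidant} if, for every $j$, either the $j$th factor is $1$ or
$\gamma_j$ is the class of a regularly embedded subvariety
$Z_j\subseteq\mathrm{Ev}_j$ disjoint from $D$. In the second case we call $y_j$
\textbf{constrained}.
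\end{definition}

With $\pi$ the universal curve and $f$ the universal map, the invariants to be
compared are:
\begin{align*}
\GW_{g,\hat{\mathbf c},\beta}(S\,|\,D+E)\langle(-1)^g\lambda_g\gamma\rangle
&=\int_{[\Mbar_{g,\hat{\mathbf c},\beta}(S|D+E)]^\virt}(-1)^g\lambda_g\,\gamma,\\
\GW_{g,\mathbf c,\beta}(\OO_S(-D)\,|\,\hat E)\langle\gamma\rangle
&=\int_{[\Mbar_{g,\mathbf c,\beta}(S|E)]^\virt}
e\big(\Rone f^\star\OO_S(-D)\big)\,\gamma.
\end{align*}
We abbreviate them to $\GW^{\log}_g$ and $\GW_g^{\mathrm{loc}}$.

\begin{theorem}[Theorem~\ref{thm: A}]\label{thm: main}
If $\gamma$ is $D$-avoidant then
\[
\frac{(-1)^{d-1}}{2\sin(d\hbar/2)}\sum_{g\ge0}\GW_g^{\log}\,\hbar^{2g-1}
=\sum_{g\ge0}\GW_g^{\mathrm{loc}}\,\hbar^{2g-2}.
\]
\end{theorem}

Put $\kappa=-(K_S+D+E)$. By adjunction,
\begin{equation}\label{eqn: adjunction}
\kappa\cdot D=2-D\cdot E=0.
\end{equation}
We assume that $\deg\gamma=\kappa\cdot\beta+s$, as otherwise both sides vanish
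for dimension reasons.

\subsection{Degenerating the target}\label{sec: degeneration}
Let $\scrS$ be the blowup of $S\times\Aone$ along $D\times0$, with projection
$p\colon\scrS\to S$. Its central fibre is $\scrS_0=S\cup P$, where the
exceptional divisor $P$ is a $\PP^1$-bundle over $D$. We identify $S\cap P$
with $D$. Let $\scrD$ and $\scrE$ be the strict transforms of $D\times\Aone$
and $E\times\Aone$, so that
\begin{equation}\label{eqn: pullbacks}
p^\star D=\scrD+P,\qquad p^\star E=\scrE.
\end{equation}
The divisor $S+P+\scrE$ makes $\scrS\to\Aone$ a logarithmically smooth family
with general fibre $(S\,|\,E)$. On the component $S$, its relative logarithmic
tangent bundle has first Chern class $\kappa$.

The divisor $\scrD$ misses the component $S$, and meets $P$ in a section of
self-intersection $D^2\ge0$. It is therefore nef on every fibre. For a map $f$
from a connected nodal curve $C$ to a fibre, it follows that
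\begin{equation}\label{eqn: no sections}
\scrD\cdot f_\star[C]>0\quad\Longrightarrow\quad
H^0(C,f^\star\OO(-\scrD))=0.
\end{equation}
Indeed, a section vanishes on a component of negative degree, then on the
neighbours of that component, and so on. Hence $V:=\Rone f^\star\OO(-\scrD)$ is
a vector bundle on the space of stable logarithmic maps to the family. The
insertions $\gamma$ extend to this space by composing the evaluations with $p$.

\subsection{Tropical types and splitting}\label{sec: types}
Let $\Sigma$ be the polyhedral complex which tropicalises $\scrS_0$. The
divisors $P$ and $\scrE$ define piecewise linear functions on it, the
\textbf{height} $\Sigma\to[0,1]$ and the \textbf{width}
$\Sigma\to\mathbb R_{\ge0}$. The locus of width zero is a segment, running from
a vertex $S$ at height $0$ to a vertex $P$ at height $1$. The locus of height
zero is a cone with apex $S$. We need nothing more about $\Sigma$.

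A \textbf{type} $\sigma$ is a connected graph with legs, together with a genus
and curve class for each vertex, a polyhedron of $\Sigma$ for each vertex, edge
and leg, and a slope for each edge and leg. We only consider types realised by
a tropical map to $\Sigma$, where legs may be bounded. Let $\rho(\sigma)$ be
the dimension of the space of such maps. The type is \textbf{rigid} if
$\rho(\sigma)=0$.

Following \cite[Theorems~A and~B]{Punctured}, a type determines a morphism
\[
\varepsilon_\sigma\colon\Mbar_\sigma\to\fM_\sigma
\]
with a perfect obstruction theory, and
$[\Mbar_\sigma]^\virt=\varepsilon_\sigma^![\fM_\sigma]$. Here $\Mbar_\sigma$ is
the proper Deligne--Mumford stack of $\sigma$-marked stable punctured maps to
$\scrS_0$, over the standard logarithmic point. Such a map sends the subcurve
indexed by a vertex into the closed stratum indexed by its polyhedron. The
evaluation stack $\fM_\sigma$ parametrises $\sigma$-marked prestable punctured
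maps to the relative Artin fan of $\scrS_0$, together with lifts to $\scrS_0$
of the images of some chosen nodes and punctures. We always choose those at
which the curve is cut. The choice does not affect $[\Mbar_\sigma]^\virt$.

We use five facts, each a case of a general result on logarithmically smooth
degenerations.

\begin{enumerate}[label=\textbf{(F\arabic*)},ref=(F\arabic*),itemsep=0.8ex]
\item\label{F: decomposition} \textbf{Decomposition}
\cite[Theorems~1.1 and~1.2]{Decomposition}. We have
\[
\GW_g^{\mathrm{loc}}=\sum_\tau\frac{m_\tau}{|\Aut\tau|}\Cont(\tau),
\qquad \Cont(\tau):=\int_{[\Mbar_\tau]^\virt}e(V)\,\gamma.
\]
The sum is over rigid types with total data $(g,\mathbf c,\beta)$, and $m_\tau$
is the least common denominator of the vertex positions and edge lengths.

\item\label{F: balancing} \textbf{Balancing}
\cite[Proposition~2.29]{Punctured}. Suppose $\Mbar_\sigma\neq\emptyset$, and
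let $v$ be a vertex with class $\beta_v$. Along the edges and legs leaving $v$,
the slopes of the height sum to $P\cdot\beta_v$ and the slopes of the width sum
to $\scrE\cdot\beta_v$.

\item\label{F: dimension} \textbf{Dimension}
\cite[Proposition~3.30 and Remark~3.31]{Punctured}. The stack $\fM_\sigma$ is
reduced and pure-dimensional, and the maps of type exactly $\sigma$ form a
dense open substack $\fM_\sigma^\circ$. If $\sigma$ has total genus $g_\sigma$,
class $\beta_\sigma$ and $n_\sigma$ legs, the dimension before lifts are added
is $3g_\sigma-3+n_\sigma-\rho(\sigma)$. By Riemann--Roch,
\[
\vdim\Mbar_\sigma
=g_\sigma-1+n_\sigma+c_1(T^{\log})\cdot\beta_\sigma-\rho(\sigma).
\]

\item\label{F: splitting} \textbf{Splitting} \cite[Theorem~C]{Punctured}. If
cutting some edges of $\tau$ produces the types $\tau_0,\dots,\tau_m$, there is
a cartesian square of ordinary stacks
\[
\begin{tikzcd}
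\Mbar_\tau\ar[r]\ar[d,"\varepsilon_\tau"'] &
\prod_i\Mbar_{\tau_i}\ar[d,"\prod_i\varepsilon_{\tau_i}"]\\
\fM_\tau\ar[r,"\delta"] & \prod_i\fM_{\tau_i}
\end{tikzcd}
\]
with $\delta$ finite and representable. The class $[\Mbar_\tau]^\virt$ pushes
forward to $(\prod_i\varepsilon_{\tau_i})^!\delta_\star[\fM_\tau]$.

\item\label{F: vertex} \textbf{Single vertices} \cite[Section~6]{Gross}.
Suppose $\sigma$ has no edges and its vertex lies at $S$, respectively $P$.
Then $\Mbar_\sigma$, with its virtual class, is the space of stable logarithmic
maps to $(S\,|\,D+E)$, respectively $(P\,|\,D+\scrE|_P)$, with tangency orders
given by the slopes of the legs.
\end{enumerate}

\subsection{Analysis of the contributions}\label{sec: analysis}

\subsubsection{Outline}
Fix a rigid type $\tau$ with $\Cont(\tau)\ne0$. Call a vertex \textbf{lower} if
it has height zero and \textbf{upper} otherwise. The subcurve of a lower vertex
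maps to $S$, and that of an upper vertex maps to $P$. An edge with one end of
each kind is a \textbf{crossing edge}. Let $\tau_0$ be the subgraph spanned by
the upper vertices, and let $\tau_1,\dots,\tau_m$ be the connected components
of the subgraph spanned by the lower vertices. Write $C_i$ for the subcurve
corresponding to $\tau_i$, and $\beta_i$ for its class. Since $p(P)=D$, there
is an integer $k\ge0$ with
\begin{equation}\label{eqn: classes}
p_\star\beta_0=kD,\qquad \beta=kD+\beta_1+\dots+\beta_m.
\end{equation}

We show in three reductions that $\tau$ is a single edge. The first examines
$e(V)$, the second is the dimension count, and the third passes to the generic
point.

\subsubsection{First reduction: one crossing edge for each lower component}

\begin{proposition}\label{prop: first}
All constrained markings lie on lower vertices, and $m\ge1$. Each of
$\tau_1,\dots,\tau_m$ meets exactly one crossing edge, and $\tau_0$ is
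connected. On $\Mbar_\tau$ we have
\[
e(V)=\Lambda\cdot e(V_0),\qquad
\Lambda:=\prod_{i=1}^m(-1)^{g_i}\lambda_{g_i},
\]
where $g_i$ is the arithmetic genus of $C_i$ and $V_0$ is the vector bundle
with fibre $H^1(C_0,f^\star\OO(-\scrD))$.
\end{proposition}

\begin{proof}
If $y_j$ lies on an upper vertex then $\ev_j$ lands in $D$, so it pulls back
the class of any subvariety disjoint from $D$ to zero. This proves the first
claim. Suppose that $m=0$. Then $\beta=kD$ with $k>0$, so $E\cdot\beta>0$ and
$s>0$. By \eqref{eqn: adjunction} we get $\deg\gamma=s>0$. Some marking is
therefore constrained, and must lie on a lower vertex, a contradiction.

There is also an upper vertex, because the curve has degree $d>0$ on $\scrD$.
As $\tau$ is connected, every lower or upper component meets a crossing edge.
The height decreases along a crossing edge leaving an upper component, and is
constant along the legs $y_j$. By \ref{F: balancing}, the class $\beta'$ of an
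upper component thus has $P\cdot\beta'<0$, and \eqref{eqn: pullbacks} gives
\[
\scrD\cdot\beta'=D\cdot p_\star\beta'-P\cdot\beta'>0.
\]
By \eqref{eqn: no sections} the bundle $f^\star\OO(-\scrD)$ has no sections on
$C_0$. It is canonically trivial on $C_1,\dots,C_m$. Let $n$ be the number of
crossing edges. Normalising at the corresponding nodes gives an exact sequence
of vector bundles on $\Mbar_\tau$
\[
0\to\OO^{\oplus m}\to\OO^{\oplus n}\to V\to
V_0\oplus\bigoplus_{i=1}^m\mathbb E_i^\vee\to0,
\]
where $\mathbb E_i$ is the Hodge bundle of $C_i$. The first map is a constant
matrix, so $e(V)=e(\OO^{\oplus(n-m)})\,\Lambda\,e(V_0)$. This vanishes unless
$n=m$. Each lower component is then attached by a single edge, and removing
them all leaves a connected graph.
\end{proof}

\subsubsection{Second reduction: the upper curve lies in a fibre}
Cut the crossing edges, and regard $\tau_0,\dots,\tau_m$ as types.

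\begin{proposition}\label{prop: second}
Each of $\tau_1,\dots,\tau_m$ is a single vertex at $S$ with no edges. These
vertices carry all the markings $y_j$, the crossing edges have width zero, and
$k=0$.
\end{proposition}

To prove this we integrate out the upper curve. Set
\[
\Nbar=\prod_{i=1}^m\Mbar_{\tau_i},\qquad
\fN=\prod_{i=1}^m\fM_{\tau_i},\qquad
\varepsilon=\prod_{i=1}^m\varepsilon_{\tau_i}\colon\Nbar\to\fN,
\]
and let $W=\Mbar_{\tau_0}\times_{\fM_{\tau_0}}\fM_\tau$. A point of $W$ is a
glued curve whose upper part maps to $P$, but whose lower part maps only to the
Artin fan. By \ref{F: splitting} the stack $W$ is finite over
$\Mbar_{\tau_0}\times\fN$. The projection $w\colon W\to\fN$ is therefore proper
and of Deligne--Mumford type, and we define
\[
\xi:=w_\star\big(e(V_0)\cap\varepsilon_{\tau_0}^![\fM_\tau]\big)
\in A_\star(\fN).
\]
Let $s_i$ be the number of markings $y_j$ on $\tau_i$.

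\begin{lemma}\label{lem: xi}
We have $\Cont(\tau)=\deg(\Lambda\gamma\cap\varepsilon^!\xi)$ and
\begin{equation}\label{eqn: excess}
\dim\xi-\dim\fN=k\,(\kappa\cdot D)+s_0+\sum_{i=1}^m\rho(\tau_i).
\end{equation}
\end{lemma}

\begin{proof}
By \ref{F: splitting}, the pushforward of $[\Mbar_\tau]^\virt$ to
$\Mbar_{\tau_0}\times\Nbar$ is
$\varepsilon^!\varepsilon_{\tau_0}^!\delta_\star[\fM_\tau]$. Virtual pullback
commutes with Chern classes and proper pushforward. Hence the pushforward of
$e(V_0)\cap[\Mbar_\tau]^\virt$ to $\Nbar$ is $\varepsilon^!\xi$. By
Proposition~\ref{prop: first} the rest of the integrand is $\Lambda\gamma$,
which is pulled back from $\Nbar$. This proves the first formula.

The class $e(V)\gamma\cap[\Mbar_\tau]^\virt$ has dimension zero, so
\[
\dim\varepsilon^!\xi=\deg(\Lambda\gamma)=\kappa\cdot\beta+s+\sum_{i=1}^m g_i.
\]
For $i\ge1$ the type $\tau_i$ has $s_i+1$ legs, so \ref{F: dimension} gives
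\[
\dim\varepsilon^![\fN]=\vdim\Nbar
=\sum_{i=1}^m\big(g_i+s_i+\kappa\cdot\beta_i-\rho(\tau_i)\big).
\]
Since $\varepsilon^!$ shifts all dimensions by the same amount, subtracting and
using \eqref{eqn: classes} gives \eqref{eqn: excess}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: second}]
As $\Cont(\tau)\ne0$ we have $\xi\ne0$, and so $\dim\xi\le\dim\fN$. No term on
the right of \eqref{eqn: excess} is negative, by \eqref{eqn: adjunction}.
Therefore
\begin{equation}\label{eqn: top}
s_0=0,\qquad \rho(\tau_1)=\dots=\rho(\tau_m)=0,\qquad\dim\xi=\dim\fN.
\end{equation}
For $i\ge1$, a tropical map of type $\tau_i$ has its vertices and edges in the
cone of height zero. It can be dilated about the apex $S$, scaling all edge
lengths by the same factor. Since $\rho(\tau_i)=0$ this deformation is trivial,
so $\tau_i$ has no edges and its vertex is at $S$.

The $i$th crossing edge thus starts at width zero, and so the width has some
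slope $a_i\ge0$ along it. Sum \ref{F: balancing} over the upper vertices. As
they carry no markings, we obtain
\begin{equation}\label{eqn: width}
k\,(D\cdot E)=\scrE\cdot\beta_0=-(a_1+\dots+a_m).
\end{equation}
The left-hand side is $2k\ge0$. Hence $k$ and all the $a_i$ are zero.
\end{proof}

\subsubsection{Third reduction: a single edge}\label{sec: third}

\begin{proposition}\label{prop: third}
The type $\tau$ is a single edge of slope $d$. It joins a vertex at $S$, which
has class $\beta$ and carries all the markings, to a vertex at $P$ whose class
is $d$ times a fibre.
\end{proposition}

We first describe the dense open substack
$\fN^\circ=\prod_{i\ge1}\fM_{\tau_i}^\circ$ of $\fN$. Put
$D^\circ=D\setminus E$. Let $d_i$ be the slope of the height along the $i$th
crossing edge, and let $x_i\in C_i$ be the corresponding point. On
$\fM_{\tau_i}^\circ$ the curve $C_i$ is smooth, and the logarithmic structure
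of the base is pulled back from the standard logarithmic point. The map to the
Artin fan is determined by the type, and pulls $\OO(P)$ back to $\OO(d_ix_i)$.
As the edge has width zero, a lift of the image of $x_i$ to $\scrS_0$ consists
of
\begin{equation}\label{eqn: generic}
\text{a point }z_i\in D^\circ\quad\text{and an isomorphism}\quad
(T_{x_i}C_i)^{\otimes d_i}\cong\OO(P)|_{z_i}.
\end{equation}
Thus $\fM_{\tau_i}^\circ$ is a $\mathbb G_m$-torsor over the product of
$D^\circ$ with a stack of smooth marked curves. In particular $\fN$ is
irreducible, and $\fN^\circ\to(D^\circ)^m$ is smooth and surjective. By
\eqref{eqn: top} and excision, \emph{the cycle $\xi$ is determined by its
restriction to any non-empty open substack of $\fN$.}

\begin{proof}[Proof of Proposition~\ref{prop: third}]
The cycle $\xi$ is non-zero and vanishes away from the closed image of $w$.
Hence $w$ is surjective. So for all $z_1,\dots,z_m\in D^\circ$ there is a map
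$C_0\to P$ in $\Mbar_{\tau_0}$ passing through these points. Since $C_0$ is
connected and $k=0$, its image lies in a single fibre of $P\to D$. This forces
$m=1$. The fibre over $z_1$ is disjoint from $\scrE$, so all upper vertices
have width zero.

Thus $\tau_0$ maps to the segment from $S$ to $P$. We can shrink it towards
$P$, lengthening the crossing edge to compensate. As $\tau$ is rigid this
deformation is trivial, so $\tau_0$ has no edges and its vertex is at $P$. The
classes and the slope follow from \eqref{eqn: classes} and \ref{F: balancing}.
\end{proof}

\subsubsection{Summing the contributions}
Let $\tau$ now be any type of the shape in Proposition~\ref{prop: third}, with
genus $g_0$ at $P$ and $g_1$ at $S$. Define
\[
c_{g_0}:=\int_{[\Mbar_{g_0,(d),d}(\PP^1|0)]^\virt}
(-1)^{g_0}\lambda_{g_0}\,e\big(\Rone f^\star\OO_{\PP^1}(-1)\big).
\]

\begin{lemma}\label{lem: contribution}
We have $\Cont(\tau)=c_{g_0}\cdot\GW^{\log}_{g_1}$.
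\end{lemma}

\begin{proof}
By Lemma~\ref{lem: xi} and \ref{F: vertex} it is enough to show that
$\xi=c_{g_0}[\fN]$, and we may check this on $\fN^\circ$.

We claim that $\delta$ restricts to an isomorphism
$\fM_\tau^\circ\cong\fM_{\tau_0}^\circ\times_D\fN^\circ$. By
\eqref{eqn: generic} and its analogue for $\tau_0$, the right-hand side
parametrises smooth marked curves $C_0$ and $C_1$, a point $z\in D^\circ$, and
isomorphisms
\[
\phi_0\colon(T_{x_0}C_0)^{\otimes d}\cong\OO(S)|_z,\qquad
\phi_1\colon(T_{x_1}C_1)^{\otimes d}\cong\OO(P)|_z.
\]
On the left-hand side the curve is $C_0\cup C_1$, glued at $x_0=x_1$. The basic
monoid is $\mathbb N$, generated by the edge length $\ell$, so the base carries
the canonical logarithmic structure of this nodal curve. The parameter of the
degeneration maps to $d\ell$. The morphism to the standard logarithmic point is
therefore a trivialisation of $(T_{x_0}C_0\otimes T_{x_1}C_1)^{\otimes d}$. The
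map to the Artin fan is determined by the type, and a lift of the node is a
pair $(z,\phi_1)$. Since $\OO(S+P)=\OO$, the trivialisation is equivalent to
the choice of $\phi_0$. This proves the claim.

The morphism $\ev_1\colon\fN^\circ\to D$ is smooth. By \ref{F: dimension}, the
stack $\fM_{\tau_0}\times_D\fN^\circ$ is then reduced and contains
$\fM_\tau^\circ$ as a dense open substack. So over $\fN^\circ$ the cycle
$\delta_\star[\fM_\tau]$ equals $[\fM_{\tau_0}\times_D\fN^\circ]$, which is the
flat pullback of $[\fM_{\tau_0}]$. Flat base change gives
\[
\xi|_{\fN^\circ}=\ev_1^\star\,\ev_{0\star}
\big(e(V_0)\cap[\Mbar_{\tau_0}]^\virt\big),
\]
where $\ev_0\colon\Mbar_{\tau_0}\to D$ is evaluation at $x_0$.

The pushforward is a multiple of $[D]$, and we find the coefficient by
restricting to a point $z\in D^\circ$. By \ref{F: vertex}, the fibre of $\ev_0$
is the space $\Mbar_{g_0,(d),d}(\PP^1|0)$ of maps to the fibre of $P$ over $z$.
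This fibre has trivial normal bundle, which contributes the obstruction space
$H^1(C_0,\OO)$ and hence the factor $(-1)^{g_0}\lambda_{g_0}$. The bundle
$\OO(-\scrD)$ restricts to $\OO_{\PP^1}(-1)$. The coefficient is therefore
$c_{g_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A type as in Proposition~\ref{prop: third} has no automorphisms, and has
$m_\tau=d$ because its edge has length $1/d$. By \ref{F: decomposition} and
Lemma~\ref{lem: contribution},
\[
\GW_g^{\mathrm{loc}}=d\sum_{g_0+g_1=g}c_{g_0}\,\GW^{\log}_{g_1}.
\]
The logarithmic and relative invariants of $(\PP^1|0)$ agree \cite{AMW}, and
Bryan and Pandharipande \cite[Lemma~6.3]{BP} show that
\[
\sum_{g_0\ge0}c_{g_0}\,\hbar^{2g_0-1}=\frac{(-1)^{d-1}}{2d\sin(d\hbar/2)}.
\]
Multiplying the first identity by $\hbar^{2g-2}$ and summing over $g$ completes
the proof.
\end{proof}

\section{Normal crossings boundaries}\label{sec: snc}

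\noindent We keep the hypotheses on $D$ and $\beta$, and relax those on $E$ to:
\begin{itemize}
\item $D+E$ is a reduced simple normal crossings divisor.
\item $D\cdot E\le2$.
\end{itemize}
The divisor $E$ may be reducible or empty. The data $\mathbf c$ records contact
orders with $(S\,|\,E)$, and $\mathrm{Ev}_j$ is the closed stratum of
$(S\,|\,E)$ determined by the contact order of $y_j$.

\begin{theorem}[Theorem~B]\label{thm: snc}
Theorem~\ref{thm: main} holds under these hypotheses.
\end{theorem}

\begin{proof}
Define the width to be the sum of the functions on $\Sigma$ given by the
components of $\scrE$. Sections~\ref{sec: degeneration} and~\ref{sec: types}
are then unchanged, while \eqref{eqn: adjunction} becomes
$\kappa\cdot D=2-D\cdot E\ge0$. If $D\cdot E=2$ then
Section~\ref{sec: analysis} applies as written.

If $D\cdot E<2$ then $\kappa\cdot D>0$, and two steps need adjusting. In
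Proposition~\ref{prop: first}, the assumption $m=0$ gives
$\deg\gamma=k(\kappa\cdot D)+s>0$, which leads to the same contradiction. In
Proposition~\ref{prop: second}, the identity \eqref{eqn: excess} gives $k=0$
along with \eqref{eqn: top}, and then \eqref{eqn: width} gives $a_i=0$ for all
$i$. The value of $D\cdot E$ is used nowhere else.
\end{proof}

\end{document}
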